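\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fr}[1][r]{\F_2^{#1}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\gam}{\gamma}
\newcommand{\kap}{\varkappa}
\newcommand{\sig}{\sigma}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{The growth exponent of flat-containing sets in $\Fr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
How many points of $\Fr$ are needed in order that every point of the space
lie on a $d$-flat whose remaining points are all among the chosen ones?
Blokhuis and Lev showed that for fixed $d\ge3$ the answer is
$2^{(\kap_d+o(1))r}$, where $3/8\le\kap_d\le(2^{d-1}-1)/(2^d-1)$. We improve
both exponents for every $d\ge4$. In particular, their simplex code
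construction is not optimal, although no union of boundedly many flats has
a better exponent. We also show that if $d\to\infty$ and $d=o(r)$, then the
answer is $2^{(\kap+o(1))r}$, with an absolute constant $\kap$ satisfying
$\log_2(4/3)\le\kap<1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Nikodym set in a finite vector space contains, for every point of the
space, a line through this point with the point itself removed. Over the
two-element field the notion becomes interesting only when lines are replaced
with flats of higher dimension. This version of the problem was introduced by
Blokhuis and Lev~\cite{bl}, whose terminology we adopt.

Let $r\ge d\ge1$ be integers. A set $C\seq\Fr$ is \emph{$d$-complete} if each
$v\in\Fr$ lies on a $d$-flat contained in $C\cup\{v\}$. In other words, for
each $v$ there is an injective affine map $f\colon\Fr[d]\to\Fr$ with
\begin{equation}\label{e:def}
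  f(0)=v\quad\text{and}\quad f(a)\in C\ \text{ for all } a\ne0.
\end{equation}
The least size of a $d$-complete set is denoted by $\gam_r(d)$. This quantity
is non-decreasing in $d$, and it is sub-multiplicative in $r$
\cite[Lemma~1]{bl}. Hence the limits
  $$ \kap_d:=\lim_{r\to\infty}\frac{\log_2\gam_r(d)}r
                   \quad\text{and}\quad \kap:=\lim_{d\to\infty}\kap_d $$
exist. Write
  $$ \sig_d:=\frac{2^{d-1}-1}{2^d-1}=\frac12-\frac1{2(2^d-1)}. $$
It is proved in \cite{bl} that $\kap_1=0$, $\kap_2=1/3$, and
\begin{equation}\label{e:old}
  3/8\le\kap_d\le\sig_d\qquad(d\ge3),
\end{equation}
so that $3/8\le\kap\le1/2$. For $d$ growing with $r$, Theorems 4 and 6 of
\cite{bl} give
\begin{equation}\label{e:old-large}
  \sum_{j=0}^{d-1}\binom rj\le\gam_r(d)
                  \le 2^{r/2+O((dr/\log r)^{2/3})}\qquad(r\ge d\ge3).
\end{equation}
We are not aware of any later improvement of these estimates.

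Our main result is that both inequalities in \eqref{e:old} are strict as soon
as $d\ge4$. Namely, with an absolute constant $c>0$ we have
\begin{equation}\label{e:new}
  \frac38<\log_2\frac{2^{d+1}-2}{3\cdot2^{d-1}-1}\le\kap_d<\sig_d-c
                                                           \qquad(d\ge4),
\end{equation}
and consequently,
  $$ 0.415\ldots=\log_2(4/3)\le\kap<1/2. $$
We do not determine $\kap$, and we do not narrow the range
$3/8\le\kap_3\le3/7$.

The results fall into three groups. Section~\ref{s:basic} explains how a
single finite configuration produces complete sets in all dimensions, and
shows that $\kap$ is the true exponent whenever $d\to\infty$ and $d=o(r)$;
these short proofs are given on the spot. Lower bounds are stated in
Section~\ref{s:lower} and proved in Section~\ref{s:proofsI}. Upper bounds are
stated in Section~\ref{s:upper} and proved in Section~\ref{s:proofsII}.

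\section{Motivation and earlier work}\label{s:motivation}

The upper bound in \eqref{e:old} comes from a union of $2^d-1$ subspaces,
indexed by the non-zero words of the simplex code. It is natural to expect
that this construction is optimal; that is, $\kap_d=\sig_d$ for all $d$, and
$\kap=1/2$. The equality holds for $d=1$ and $d=2$, and
Theorem~\ref{t:flats} below confirms it for every $d$ within the class of
unions of few flats. By \eqref{e:new}, it is nevertheless false for all
$d\ge4$.

Our lower bounds use the method of multiplicities of Dvir, Kopparty, Saraf,
and Sudan~\cite{dkss}, which was extended from lines to flats by Kopparty,
Lev, Saraf, and Sudan~\cite{klss}. The proof of Theorem~\ref{t:lower} is an
adaptation of their arguments for Kakeya sets.

Taking powers of a small configuration is a standard way to build examples in
the sums-differences problem; see \cite{kt}. Passing from such a power to a
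set serving the whole space by means of a random projection and random
translates is also known, and we follow here Green and Ruzsa
\cite[Propositions~2.1 and~6.1]{gr}. The new ingredient in our upper bound is
the configuration to which these devices are applied (Lemma~\ref{l:flags}).

\section{Basic observations: templates and the limiting exponent}
  \label{s:basic}

By a \emph{$k$-template with parameters $(N,M)$}, where $N\ge2$ and
$1\le M\le N$, we mean a family $\cF$ of $N$ affine maps from $\Fr[k]$ to a
finite vector space $G$ over $\F_2$, such that
\begin{itemize}
\item[--] the $N$ values $f(0)$, $f\in\cF$, are pairwise distinct;
\item[--] for each non-zero $a\in\Fr[k]$, we have
  $|\{f(a)\colon f\in\cF\}|\le M$.
\end{itemize}
For instance, by \eqref{e:def}, a smallest $k$-complete subset of $\Fr[s]$
gives a $k$-template with parameters $(2^s,\gam_s(k))$. In a general template
the maps need not be injective, and their values at $0$ need not fill $G$.
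Both defects can be repaired at a small cost.

\begin{lemma}\label{l:project}
Let $r\ge d\ge1$. If there is a $d$-template with parameters $(N,M)$, where
$N\ge2^r$, then $\gam_r(d)<4^drM$.
\end{lemma}

\begin{proof}
Let $\cF$ consist of exactly $2^r$ maps of the template, and choose a linear
map $\pi\colon G\to\Fr$ uniformly at random. The expected number of pairs
$\{f,g\}$ of distinct maps in $\cF$ with $\pi f(0)=\pi g(0)$ is
$\binom{2^r}2\,2^{-r}<2^{r-1}$. We can therefore fix $\pi$ so that the set
$X:=\{\pi f(0)\colon f\in\cF\}$ has more than $2^{r-1}$ elements. A given
point is missed by $r$ independent random translates of $X$ with probability
less than $2^{-r}$. Hence $X+T=\Fr$ for some set $T$ with $|T|\le r$.

Fix a $d$-subspace $U\le\Fr$ and let
  $$ C:=U+T+\{\pi f(a)\colon f\in\cF,\ a\ne0\}. $$
Then $|C|\le2^dr(2^d-1)M$, and we claim that $C$ is $d$-complete. If
$v\in C$, then $v+U\seq C$. If $v\notin C$, write $v=t+\pi f(0)$ with
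$t\in T$ and $f\in\cF$, and consider the affine map $g:=t+\pi f$. We have
$g(0)=v$, and $g(a)\in C$ for all $a\ne0$. In particular $g(a)\ne g(0)$ for
$a\ne0$, so that $g$ is injective.
\end{proof}

\begin{lemma}\label{l:power}
Suppose that there is a $k$-template with parameters $(N,M)$, and let
$\theta:=\log M/\log N$. Then for every $d\ge k$ we have
\begin{equation}\label{e:power-fixed}
  \kap_d\le\theta+(1-\theta)\,\frac{2^{d-k}-1}{2^d-1},
\end{equation}
and for all $r\ge d\ge1$ we have
\begin{equation}\label{e:power-uniform}
  \log_2\gam_r(d)\le\big(\theta+(1-\theta)2^{-k}\big)\,r
                                                +O_N\big(\sqrt{dr}\,\big).
\end{equation}
\end{lemma}

\begin{proof}
Denote the template by $\cF$ and let $n:=\lceil r/\log_2N\rceil$. Suppose
that $\lambda_1,\ldots,\lambda_n$ are linear maps from $\Fr[d]$ to $\Fr[k]$,
and put
  $$ z:=\max_{a\ne0}|\{i\colon\lambda_i(a)=0\}|. $$
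The maps
  $$ a\mapsto\big(f_1(\lambda_1(a)),\ldots,f_n(\lambda_n(a))\big),
                                          \qquad f_1,\ldots,f_n\in\cF, $$
form a $d$-template with parameters $(N^n,N^zM^{n-z})$. By
Lemma~\ref{l:project},
\begin{equation}\label{e:z}
  \log_2\gam_r(d)<\big(\theta n+(1-\theta)z\big)\log_2N+2d+\log_2r.
\end{equation}

For \eqref{e:power-fixed}, let $\lambda_i$ run cyclically through all
surjective linear maps from $\Fr[d]$ to $\Fr[k]$. By symmetry, each non-zero
vector is annihilated by the same proportion of these maps, namely
$\varphi:=(2^{d-k}-1)/(2^d-1)$. Thus $z=\varphi n+O_d(1)$, and it remains to
divide \eqref{e:z} by $r$ and let $r\to\infty$.

For \eqref{e:power-uniform}, choose the $\lambda_i$ independently and
uniformly among all linear maps. For a fixed $a\ne0$, the number of indices
$i$ with $\lambda_i(a)=0$ is binomially distributed with mean $2^{-k}n$. By
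Hoeffding's inequality, it exceeds $2^{-k}n+\sqrt{dn}$ with probability at
most $e^{-2d}<2^{-d}$. Hence some choice gives $z\le2^{-k}n+\sqrt{dn}$. We
substitute this into \eqref{e:z} and use the inequalities $n\le r$,
$d\le\sqrt{dr}$, and $n\log_2N<r+\log_2N$.
\end{proof}

A first consequence is that the exponent does not depend on how fast $d$
grows, as long as the growth is sublinear.

\begin{theorem}\label{t:limit}
If $d\to\infty$ and $d/r\to0$, then $\gam_r(d)=2^{(\kap+o(1))r}$.
\end{theorem}

\begin{proof}
Fix $s\ge k\ge1$. Eventually $\gam_r(d)\ge\gam_r(k)$. Using this, and
applying \eqref{e:power-uniform} to a $k$-template with parameters
$(2^s,\gam_s(k))$, we get
  $$ \kap_k\le\liminf\frac{\log_2\gam_r(d)}r
           \le\limsup\frac{\log_2\gam_r(d)}r
           \le\frac{\log_2\gam_s(k)}s+2^{-k}. $$
Now let $s\to\infty$, and then $k\to\infty$.
\end{proof}

\section{Non-existence results: lower bounds for $\gam_r$}\label{s:lower}

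\begin{theorem}\label{t:lower}
For all integers $r\ge d\ge1$ we have $\gam_r(d)\ge\rho_d^{\,r}$, where
  $$ \rho_d:=\frac{2^{d+1}-2}{3\cdot2^{d-1}-1}
                         =\frac43\left(1-\frac1{3\cdot2^d-2}\right). $$
\end{theorem}

The sequence $\rho_d$ increases to $4/3$, and the resulting exponents,
truncated to four decimals, are as follows:
  $$ \begin{array}{c|ccccc}
       d            & 3      & 4      & 5      & 6      & \infty \\ \hline
       \rho_d       & 14/11  & 30/23  & 62/47  & 126/95 & 4/3    \\
       \log_2\rho_d & 0.3479 & 0.3833 & 0.3996 & 0.4074 & 0.4150
     \end{array} $$
Thus the exponent $3/8$ is improved precisely when $d\ge4$. For large $r$,
the theorem is exponentially stronger than the lower bounds in both
\eqref{e:old} and \eqref{e:old-large} throughout the range
$4\le d\le0.083r$. Bernoulli's inequality gives a simpler form of the
estimate when $d$ is not too small.

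\begin{corollary}\label{c:lower}
If $r\ge2$ and $\log_2r\le d\le r$, then $\gam_r(d)\ge\frac12\,(4/3)^r$.
\end{corollary}

For sets made of few flats, the exponent can be found exactly.

\begin{theorem}\label{t:flats}
Let $r\ge d\ge1$. If a $d$-complete set $C\seq\Fr$ is a union of $t$ flats,
of arbitrary dimensions, then
  $$ |C|\ge t^{-(2^{d-1}-1)}\,2^{\sig_dr}. $$
\end{theorem}

In particular, if $d$ is fixed and $t=2^{o(r)}$, then
$|C|\ge2^{(\sig_d-o(1))r}$. The simplex code construction
\cite[Theorem~5]{bl} shows that this is best possible.

\section{Constructions: upper bounds for $\gam_r$}\label{s:upper}

Without a restriction on the number of flats, the exponent $\sig_d$ can be
beaten by a margin independent of $d$.

\begin{theorem}\label{t:upper}
Let $c:=3\cdot10^{-15}$. For every $d\ge4$ we have
  $$ \kap_d<\sig_d-c. $$
Moreover, there is an absolute constant $K$ such that for all $r\ge d\ge1$,
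  $$ \gam_r(d)\le2^{(1/2-c)r+K\sqrt{dr}}. $$
\end{theorem}

The value of $c$ has not been optimized. The second estimate gives
$\gam_r(d)<2^{r/2}$ for all $d$ up to a fixed positive multiple of $r$. For
comparison, the upper bound in \eqref{e:old-large} gives $2^{(1/2+o(1))r}$,
and only for $d=o(\sqrt r\log r)$.

Our last theorem covers the remaining range in which an exponential saving
over the trivial bound $2^r$ is possible. Let
$h(x):=-x\log_2x-(1-x)\log_2(1-x)$ be the binary entropy function.

\begin{theorem}\label{t:half}
Fix $\delta\in(0,1/2)$, and define $\tau\in(0,1/2)$ by $h(\tau)=1-2\delta$.
If $r\to\infty$ and $d\le\delta r$, then
  $$ \gam_r(d)\le2^{(h((1-\tau)/2)+o(1))r}. $$
\end{theorem}

Here $h((1-\tau)/2)<1$. Together with the lower bound in
\eqref{e:old-large}, this shows that for fixed $\delta\in(0,1]$, the density
$2^{-r}\gam_r(\lfloor\delta r\rfloor)$ is exponentially small in $r$ if and
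only if $\delta<1/2$.

\section{Proofs, I: non-existence results}\label{s:proofsI}

Polynomials in this section are formal; they are not identified with the
functions they induce. Let $P\in\F_2[X_1,\ldots,X_n]$. For a multi-index
$i=(i_1,\ldots,i_n)$ of order $|i|:=i_1+\dotsb+i_n$, the \emph{Hasse
derivative} $P^{(i)}$ is defined by
  $$ P(X+Y)=\sum_iP^{(i)}(X)\,Y^i, $$
so that $\deg P^{(i)}\le\deg P-|i|$. For non-zero $P$, the
\emph{multiplicity} $\mu(P,v)$ is the least order of a derivative of $P$ that
does not vanish at $v$. An affine map is regarded as a tuple of polynomials
of degree at most $1$. We use three facts from \cite{dkss}, cited with the
numbering of the arXiv version.

\medskip\noindent
{\bf Fact 1} \cite[Proposition 10]{dkss}{\bf.}
If $C\seq\Fr[n]$ and $\binom{m+n-1}n|C|<\binom{D+n}n$, then some non-zero
polynomial of degree at most $D$ has multiplicity at least $m$ at every point
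of $C$.

\medskip\noindent
{\bf Fact 2} \cite[Lemma 5 and Proposition 6]{dkss}{\bf.}
We have $\mu(P^{(i)},v)\ge\mu(P,v)-|i|$, and
$\mu(P\circ f,a)\ge\mu(P,f(a))$ for every affine map $f$. (The zero
polynomial has infinite multiplicity everywhere.)

\medskip\noindent
{\bf Fact 3} \cite[Lemma 8]{dkss}{\bf.}
If $P\ne0$, then $\sum_{v\in\Fr[n]}\mu(P,v)\le2^{n-1}\deg P$.

\begin{proof}[Proof of Theorem \ref{t:lower}]
Write $n:=2^d-1$ and $w:=2^{d-1}$, so that $n\ge w$ and $\rho_d=2n/(n+w)$.
Suppose that $C\seq\Fr$ is $d$-complete and $|C|<\rho_d^{\,r}$. For a
positive integer $k$ let
  $$ \ell:=nk,\qquad m:=(n+w)k,\qquad D:=2\ell-1. $$
As $k\to\infty$, the ratio $\binom{D+r}r\big/\binom{m+r-1}r$ tends to
$\rho_d^{\,r}$. Fix $k$ for which this ratio exceeds $|C|$. By Fact~1, there
is a non-zero polynomial $P$ in $r$ variables with $\deg P<2\ell$ and with
multiplicity at least $m$ at every point of $C$.

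By Fact 3, the average multiplicity of $P$ on $\Fr$ is less than $\ell$.
Choose $v\in\Fr$ with $j:=\mu(P,v)<\ell$, and then a derivative $Q=P^{(i)}$
of order $j$ with $Q(v)\ne0$. Let $f$ be an affine map satisfying
\eqref{e:def} for this $v$, and consider the polynomial $R:=Q\circ f$ in $d$
variables. It is non-zero, since $R(0)=Q(v)$, and $\deg R<2\ell-j$. By
Fact~2, it has multiplicity at least $m-j$ at each of the $n$ non-zero points
of $\Fr[d]$. Applying Fact~3 to $R$, we get
  $$ n(m-j)<w(2\ell-j). $$
Since $nm=(n+w)\ell$, this reads $(n-w)(\ell-j)<0$, contradicting $n\ge w$
and $j<\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flats}]
For each $v\in\Fr$ fix a map $f_v$ satisfying \eqref{e:def}. For $a\ne0$, the
point $f_v(a)$ lies in one of the $t$ flats forming $C$. By the pigeonhole
principle, there are flats $U_a\seq C$, indexed by the non-zero
$a\in\Fr[d]$, and a set $V\seq\Fr$ with $|V|\ge2^r/t^{2^d-1}$, such that
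$f_v(a)\in U_a$ for all $v\in V$ and $a\ne0$. Let $s$ be the dimension of the
affine hull of $V$. As $2^s\ge|V|$ and $(2^d-1)\sig_d=2^{d-1}-1$, it suffices
to find $a$ with $\dim U_a\ge\sig_ds$. We may assume that $s\ge1$.

Choose affinely independent $v_0,\ldots,v_s\in V$, and form the $r\times s$
matrix with the columns $f_{v_i}(T)-f_{v_0}(T)$, $1\le i\le s$. Its entries
are polynomials of degree at most $1$ in $T=(T_1,\ldots,T_d)$. At $T=0$ it
has rank $s$, so it has an $s\times s$ submatrix $A(T)$ whose determinant
$\Delta$ is a non-zero polynomial of degree at most $s$.

At $T=a\ne0$, all columns of the full matrix lie in the linear subspace
parallel to $U_a$. Hence $A(a)$ has rank at most $\dim U_a$. After
multiplying $A(T)$ on the right by a suitable invertible matrix over $\F_2$,
which does not change $\Delta$, at least $s-\dim U_a$ of its columns vanish
at $a$. Expanding the determinant, we get $\mu(\Delta,a)\ge s-\dim U_a$. Now
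Fact~3 gives
  $$ \sum_{a\ne0}(s-\dim U_a)\le2^{d-1}s; $$
that is, the average of the dimensions $\dim U_a$ is at least $\sig_ds$.
\end{proof}

\section{Proofs, II: constructions}\label{s:proofsII}

Let $\cH$ be the set of all $3$-dimensional linear subspaces of $\Fr[4]$.
There are $15$ of them, each contains $7$ non-zero vectors, and each non-zero
vector lies in $7$ of them. The indicator function of any $H\in\cH$ is an
affine function on $\Fr[4]$. Consequently, for any vectors $y_H$ of a vector
space over $\F_2$, the map $a\mapsto\sum_{H\ni a}y_H$ is affine.

If each $y_H$ ranges over its own set of $q$ vectors, and all sums
$\sum_{H\in\cH}y_H$ are distinct, we obtain a $4$-template with parameters
$(q^{15},q^7)$. This is essentially the simplex code construction, with the
exponent $\sig_4=7/15$. We show that for $q=7$ the fifteen sets can be placed
so that one more map can be added without creating a new value at any
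non-zero point.

\begin{lemma}\label{l:flags}
There is a $4$-template with parameters $(7^{15}+1,\,7^7)$.
\end{lemma}

\begin{proof}
Let $E$ be the vector space over $\F_2$ with a basis $\{e_{a,H}\}$ indexed by
the $105$ pairs $(a,H)$ with $H\in\cH$ and $a\in H\stm\{0\}$. Let $R\le E$ be
spanned by the $15$ vectors
  $$ s_a:=\sum_{H\ni a}e_{a,H},\qquad a\in\Fr[4]\stm\{0\}, $$
and put $G:=E/R$. For $u\in E$ and $H\in\cH$, denote by $w_H(u)$ the number
of basis vectors with the second index $H$ that occur in $u$. The vectors
$s_a$ have disjoint supports, so that for every $S\seq\Fr[4]\stm\{0\}$,
\begin{equation}\label{e:wH}
  w_H\Big(\sum_{a\in S}s_a\Big)=|S\cap H|.
\end{equation}

There are $7^{15}$ tuples $x=(x_H)_{H\in\cH}$ with $x_H\in H\stm\{0\}$. To
each of them we attach the affine map $f_x\colon\Fr[4]\to G$ given by
  $$ f_x(a):=\sum_{H\ni a}e_{x_H,H}+R. $$
We claim that these maps, together with the zero map, form the required
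template.

Fix $a\ne0$. The value $f_x(a)$ depends only on the seven coordinates $x_H$
with $H\ni a$, so the maps $f_x$ take at most $7^7$ values at $a$. Zero is
one of these values: if $x_H=a$ for all $H\ni a$, then $f_x(a)=s_a+R=R$.
Thus the zero map contributes nothing new at $a$.

It remains to show that the values $f_x(0)$ are non-zero and pairwise
distinct. We have $f_x(0)=u_x+R$, where $u_x:=\sum_{H\in\cH}e_{x_H,H}$.

Suppose that $u_x\in R$; say, $u_x=\sum_{a\in S}s_a$. By \eqref{e:wH}, we
have $|S\cap H|=1$ for all $H\in\cH$. Summing over $H$ gives $7|S|=15$, which
is impossible.

Suppose now that $u_x+u_y\in R$ with $x\ne y$. Then
$u_x+u_y=\sum_{a\in S}s_a$ with $S$ non-empty, and \eqref{e:wH} shows that
  $$ |S\cap H|\in\{0,2\}\quad\text{for all } H\in\cH. $$
Any three vectors of $\Fr[4]$ lie in a common member of $\cH$; hence
$|S|\le2$. But for any set of one or two non-zero vectors, some member of
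$\cH$ contains exactly one of them. This contradiction completes the proof.
\end{proof}

The last step fails in $\Fr[3]$, where the complement of a $2$-subspace meets
every $2$-subspace in $0$ or $2$ points. This is the reason for the
restriction $d\ge4$ in Theorem~\ref{t:upper}.

\begin{proof}[Proof of Theorem \ref{t:upper}]
We apply Lemma~\ref{l:power} to the template of Lemma~\ref{l:flags}, with
$k=4$, $N=7^{15}+1$, and $M=7^7$. Here
  $$ \theta=\frac7{15}\cdot\frac{\ln(N-1)}{\ln N}=\frac7{15}-\eta,
                 \quad\text{where}\quad \eta>\frac7{15\,N\ln N}. $$
From $N<4.8\cdot10^{12}$ and $\ln N<30$ we get
$\frac{15}{16}\,\eta>3\cdot10^{-15}=c$. Therefore, for any
$\varphi\in[0,1/16]$,
  $$ \theta+(1-\theta)\varphi=\frac{7+8\varphi}{15}-(1-\varphi)\eta
                                           <\frac{7+8\varphi}{15}-c. $$
For $\varphi=(2^{d-4}-1)/(2^d-1)$ the right-hand side equals $\sig_d-c$, and
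\eqref{e:power-fixed} gives the first assertion. For $\varphi=1/16$ it equals
$1/2-c$, and \eqref{e:power-uniform} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half}]
By monotonicity we can assume that $d=\lfloor\delta r\rfloor$. Let
$n:=\lfloor r/2\rfloor$. By the Gilbert--Varshamov bound, a binary linear
code of length $n$, dimension $d$, and minimum distance at least $m$ exists
whenever $\sum_{j<m}\binom nj\le2^{n-d}$. In view of the standard estimate
\begin{equation}\label{e:entropy}
  \sum_{j\le xn}\binom nj\le2^{h(x)n}\qquad(0<x\le1/2),
\end{equation}
and since $(n-d)/n\to h(\tau)$, we can take $m=(\tau+o(1))n$.

For $0\le i\le r$, let $b_i\in\Fr$ have its first $i$ coordinates equal to
$1$ and the rest equal to $0$. Let $C$ be the union of the Hamming balls of
radius $n-m$ centered at $b_0,\ldots,b_r$. By \eqref{e:entropy} with $r$ in
place of $n$,
  $$ |C|\le(r+1)\,2^{h((n-m)/r)r}=2^{(h((1-\tau)/2)+o(1))r}. $$

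To see that $C$ is $d$-complete we use the balancing argument of
Knuth~\cite{kn}. Fix $v\in\Fr$, of weight $w$. As $i$ runs from $0$ to $r$,
the weight of $v+b_i$ moves from $w$ to $r-w$ in steps of $\pm1$, so it
equals $n$ for some $i$. Let $L\le\Fr$ be a copy of our code, placed on the
$n$ non-zero coordinates of $v+b_i$. For every non-zero $u\in L$, the weight
of $v+u+b_i$ is at most $n-m$. Hence the $d$-flat $v+L$ is contained in
$C\cup\{v\}$.
\end{proof}

\end{document}
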